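\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title{The quantum Hamiltonians produced by alternative linear structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Weyl quantization of a classical system depends on a choice of linear
structure on its phase space. We determine how far this dependence goes when
the symplectic form and the Hamiltonian are both kept fixed. For any smooth
confining Hamiltonian of polynomial growth, a self-adjoint operator bounded
below is unitarily equivalent to the quantum Hamiltonian of some adapted linear
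structure if and only if it is unbounded and its min--max values grow at most
polynomially. The equivalence is exact, and continuous spectrum is allowed. The
same operators arise from the free particle and from a charged particle in a
magnetic field. The new linear structure can be chosen to agree with a given one
on any bounded region.
\end{abstract}

\section{Introduction}

The question of how much of a quantum theory is fixed by its equations of motion
goes back to Wigner \cite{Wig}, who showed that those of the harmonic oscillator
do not determine the commutation relations. Ercolessi, Ibort, Marmo and Morandi
\cite{EIMM} identified another source of freedom. The Weyl scheme and von
Neumann's uniqueness theorem \cite{vN} presuppose a linear structure on phase
space, and a phase space carries many. These authors constructed linear
structures adapted to regular Lagrangians, and argued that structures which are
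not linearly related lead to inequivalent quantum theories (see also
\cite{EMM,CMS}). They did not determine which theories arise. In their oscillator
example both quantum Hamiltonians are number operators, with the same spectrum.

That Weyl quantization does not respect nonlinear canonical transformations has
long been known \cite{Gro,DH}. Point transformations, for instance, produce
corrections of order $\hbar^2$ \cite{GJ}. The definitive result on covariance is
due to Dias and Prata \cite{DP}, extending \cite{DGP}: a diffeomorphism of phase
space preserves the set of Wigner functions only if it is affine and symplectic
or antisymplectic. It is also known that a bounded nonnegative symbol can have a
Weyl operator which is not positive, or not even bounded \cite{BDW,Ler}. These
results say that the quantization changes with the linear structure. To our
knowledge, the set of quantum Hamiltonians that can be reached has not been
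described for any system.

The purpose of this paper is to describe that set. We keep the symplectic form
$\omega$ and the Hamiltonian $H$ fixed, and hence also the classical dynamics,
and vary only the linear structure. We prove that for a confining $H$ of
polynomial growth the semibounded quantum Hamiltonians so obtained are, up to
unitary equivalence, \emph{exactly} the unbounded ones whose min--max values grow
at most polynomially (Theorems \ref{main} and \ref{converse}). This class depends
neither on $H$ nor on the number of degrees of freedom. Thus a single
one-dimensional oscillator has a Weyl quantization whose energy levels are the
prime numbers, and another which is unitarily equivalent to the Hamiltonian of
the hydrogen atom.

A simple example shows the mechanism. For fixed $E\in\R$ and $d>0$, consider the
two-level Hamiltonian
\begin{equation}
\begin{pmatrix} E+d & \sqrt{d\lambda}\\ \sqrt{d\lambda} & \lambda\end{pmatrix}.
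\label{two}
\end{equation}
Its determinant is $E\lambda$, so its lower eigenvalue tends to $E$ as
$\lambda\to\infty$. The coupling is negligible compared with $\lambda$, yet it
lowers the first level by the arbitrary amount $d$. If the upper state is a
highly excited oscillator state, the Weyl symbol of the coupling lives far out in
phase space, where it is a small relative change of a large Hamiltonian. We will
first use canonical transformations to make the Hamiltonian look very large, and
then use couplings of the form (\ref{two}) to bring it down to the prescribed
operator. The two operations have to be alternated infinitely often.

Some ingredients are borrowed. The level repulsion in (\ref{two}) is the familiar
``seesaw'' effect. The approximation of permutations of cubes by canonical
transformations is due to Katok \cite{Kat}, and the successive approximations
are in the spirit of \cite{AK}. Prescribing a spectrum by changing a geometric
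structure has a well-known precedent in \cite{CdV}, and prescribing matrix
elements by an inductive choice of basis is studied in \cite{MT}. Beyond standard
facts on the Weyl calculus \cite{Fol} and on closed forms \cite{Kato}, everything
we use is proved below.

Section 2 contains the classical part of the construction, and Section 3 the
theorems and their proofs. Three auxiliary constructions are given in the
Appendices.

\section{Adapted linear structures}

\subsection{Linear structures and Darboux charts}

Let $z=(q,p)\in\R^{2n}$, $n\geq1$, and $\omega=dq^i\wedge dp_i$. We write
$\jz=(1+|z|^2)^{1/2}$ and $B_R=\{|z|\leq R\}$. The indicator function of a set
$E$ is $1_E$, and $C_0$ is the space of continuous functions on $\R^{2n}$
vanishing at infinity.

As in \cite{EIMM}, a diffeomorphism $\phi$ of $\R^{2n}$ defines a linear
structure by
\begin{equation}
z+_\phi z'=\phi\big(\phi^{-1}(z)+\phi^{-1}(z')\big),\qquad
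c\cdot_\phi z=\phi\big(c\,\phi^{-1}(z)\big).
\end{equation}
The structure is \emph{adapted} to $\omega$ if its translations preserve
$\omega$, that is, if $\phi^*\omega$ has constant coefficients. Composing $\phi$
on the right with a linear map does not change the structure, so we may then
assume $\phi^*\omega=\omega$. Adapted linear structures therefore correspond to
smooth symplectomorphisms $\phi$ of $\R^{2n}$ onto itself, modulo linear ones. We
call such a $\phi$ an \emph{adapted chart}. In the linear coordinates of the
structure, the Hamiltonian is the function $H\circ\phi$.

We consider smooth real Hamiltonians satisfying
\begin{align}
&|H(z)|\leq C\jz^{m_0}\quad\text{for some } C,\ m_0, \tag{H1}\\
&\int (H-c)_+\,dz=\infty\quad\text{for every } c\in\R. \tag{H2}
\end{align}
We call $H$ \emph{confining} if $H(z)\to+\infty$ as $|z|\to\infty$. This implies
(H2).

\subsection{The Lagrangian case}\label{lag}

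On $T\R^n$ take
$\mathcal{L}=\frac12|\dot q|^2+\dot q\cdot\mathcal{A}(q)-\Phi(q)$, with
$\mathcal{A}$ and $\Phi$ smooth and polynomially bounded. The linear structure
associated with $\mathcal{L}$ in \cite{EIMM} has coordinates $q$ and
$p=\dot q+\mathcal{A}(q)$. In these coordinates the Lagrangian two-form is
$\omega$ and the energy is
\begin{equation}
H=\tfrac12|p-\mathcal{A}(q)|^2+\Phi(q). \label{mech}
\end{equation}
Condition (H1) is clear, and (H2) follows by integrating over $p$. Every adapted
chart $\phi$ gives $2n$ commuting complete Hamiltonian vector fields
$\phi_*\partial/\partial q^i$, $\phi_*\partial/\partial p_i$. They generate a
free and transitive action of $\R^{2n}$ on $T\R^n$ preserving the Lagrangian
two-form. The structure of \cite{EIMM} is the case $\phi=\mathrm{id}$.

\subsection{Moving energy by a change of linear structure}

The next lemma says that a change of chart can add to the Hamiltonian, in the
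weak sense, any nonnegative function on a spherical shell. The energy is brought
in from far away.

\begin{lemma}\label{transport}
Let $g$ be smooth and satisfy {\rm(H2)}, and let $0<R<R'<R''$. Let $w_0\geq0$ be
integrable and vanish outside $B_{R''}\setminus B_R$. There are compactly
supported symplectomorphisms $\chi_j$ such that
\begin{equation}
\chi_j=\mathrm{id}\ \text{ on } B_R,\qquad \chi_j^{-1}(B_{R'})\subset B_{R''},
\label{keep}
\end{equation}
the functions $d_j=g\circ\chi_j-g$ are bounded in $L^1$, and for every
$\sigma\in C_0$
\begin{equation}
\int d_j\,\sigma\to\int w_0\,\sigma,\qquad \int |d_j|\,\sigma\to\int w_0\,\sigma .
\label{weak}
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\varepsilon\leq1$. Put $\rho=\int w_0$ and $G=\max_{B_{R''}}|g|$. The open
sets
\[
\Omega'=\{|z|>R'\},\qquad \Omega''=\{R<|z|<R''\}
\]
are connected. Split $\Omega''$, up to a null set, into disjoint nonempty open
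sets $P_1,\dots,P_l$ of diameter less than $\varepsilon$, and put
$\rho_i=\int_{P_i}w_0$. Choose pairwise disjoint closed balls $Z_i\subset P_i$
$(1\leq i\leq l)$ and $Z_0\subset\Omega'\cap\Omega''$. Take $c>0$ so large that
$(\rho+1)/c$ is less than $\varepsilon/(1+G)$ and less than half the volume of
each of these balls.

By (H2) the open set $O=\{g>c,\ |z|>\max(R'',1/\varepsilon)\}$ contains a compact
set $Y$ with $\int_Y g>\rho+1$. Take a cubic grid so fine that every cube $C$
meeting $Y$ lies in $O$ and has $\int_C g\leq\varepsilon/l$. Among these cubes
select disjoint families $\mathcal{C}_1,\dots,\mathcal{C}_l$ with
\begin{equation}
\rho_i\leq\sum_{C\in\mathcal{C}_i}\int_C g\leq\rho_i+\varepsilon/l .
\label{mass}
\end{equation}
The selected cubes have total volume at most $(\rho+1)/c$. If the grid is fine
enough, we can therefore assign to each $C\in\mathcal{C}_i$ two further cubes
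$C'\subset Z_0$ and $C''\subset Z_i$, all distinct. For a fine grid, moreover, $C$
is joined to $C'$ within $\Omega'$, and $C'$ to $C''$ within $\Omega''$, by a
chain of cubes in which consecutive members share a face.

By Appendix \ref{cubes} there is a measure-preserving map $\tau'$ which exchanges
each $C$ with its $C'$, is the identity elsewhere, and has the following
property. Outside a set of arbitrarily small measure it coincides with a
symplectomorphism $\chi'$ supported in a fixed compact subset of $\Omega'$.
Likewise we obtain $\tau''$, exchanging each $C'$ with its $C''$, and $\chi''$,
supported in a fixed compact subset of $\Omega''$.

The map $\tau=\tau'\tau''$ sends $C''$ to $C$, $C$ to $C'$ and $C'$ to $C''$.
Hence
\[
g\circ\tau-g=d^+-d^-+d^0,
\]
where $d^+\geq0$ is the restriction of $g\circ\tau$ to the cubes $C''$, and
$d^-\geq0$ is the restriction of $g$ to the cubes $C$. The remainder satisfies
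$\|d^0\|_1\leq4G(\rho+1)/c\leq4\varepsilon$. Since $g$ is bounded on compact
sets, we can choose $\chi=\chi'\chi''$ with
$\|g\circ\chi-g\circ\tau\|_1\leq\varepsilon$. As $\chi'$ fixes $B_{R'}$
pointwise, while $\chi''$ fixes $B_R$ pointwise and preserves $B_{R''}$,
(\ref{keep}) holds.

Now let $\varepsilon=1/j\to0$. By (\ref{mass}), $d^+$ and $w_0$ have the same
integral over each $P_i$ up to $\varepsilon/l$. So
$\int d^+\sigma\to\int w_0\sigma$, by uniform continuity of $\sigma$. The
function $d^-$ has integral at most $\rho+1$ and is supported in
$|z|>1/\varepsilon$, so $\int d^-\sigma\to0$. Finally, $d_j$ and $|d_j|$ differ
from $d^+-d^-$ and $d^++d^-$ by at most $5\varepsilon$ in $L^1$.
\end{proof}

\section{Weyl quantization and the Hamiltonians it can produce}

\subsection{The quantum Hamiltonian of a linear structure}

We set $\hbar=1$; any other fixed value is reduced to this one by a dilation.
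Scalar products are antilinear in the first argument, and $\cS$ is the Schwartz
space of $\R^n$. Define the unitary reflections $\Pi_z$ of $L^2(\R^n)$ and the
Wigner function of $\psi$ by
\begin{equation}
(\Pi_z\psi)(\xi)=e^{2ip\cdot(\xi-q)}\psi(2q-\xi),\qquad
W_\psi(z)=\pi^{-n}\langle\psi,\Pi_z\psi\rangle .
\end{equation}
Call a real function $f$ \emph{temperate} if $\int|f|\jz^{-M}dz<\infty$ for some
$M$. Its Weyl operator $\Op(f):\cS\to\cS'$ is given by the quadratic form
\begin{equation}
t_f(\psi)=\langle\psi,\Op(f)\psi\rangle=\int f\,W_\psi\,dz,\qquad\psi\in\cS .
\end{equation}

We use the following standard facts \cite{Fol}. The map $\psi\mapsto W_\psi$ is
continuous from $L^2$ to $C_0$, and from $\cS$ to the Schwartz space of
$\R^{2n}$. One has $\|\Op(f)\|\leq\pi^{-n}\|f\|_1$. The rank-one operator
$|x\rangle\langle y|$ has symbol $2^n\langle y,\Pi_zx\rangle$. The coherent state
$\psi_\zeta$ centred at $\zeta\in\R^{2n}$ has Wigner function
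$\pi^{-n}e^{-|z-\zeta|^2}$.

The Weyl system of the linear structure defined by $\phi$ is the Schr\"odinger
one composed with $\phi^{-1}$. It quantizes $H$ as $\Op(H\circ\phi)$. Suppose
that $H\circ\phi$ is temperate and that $t_{H\circ\phi}$ is bounded below and
closable on $\cS$. We then say that the \emph{quantum Hamiltonian}
$\widehat H_\phi$ exists, and define it as the self-adjoint operator associated
with the closure of this form \cite{Kato}. When $\Op(H\circ\phi)$ maps $\cS$ into
$L^2$, this is its Friedrichs extension. By metaplectic covariance, the unitary
equivalence class of $\widehat H_\phi$ depends only on the linear structure.

Let $A$ be a self-adjoint operator which is bounded below, and let $a$ be its
closed form. Its min--max values are
\[
\mu_k(A)=\inf_{\dim E=k}\ \max_{\psi\in E,\ \|\psi\|=1}a(\psi),
\]
where $E$ runs over subspaces of the form domain. If $A$ has compact resolvent,
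these are its eigenvalues counted with multiplicity. Otherwise they form a
bounded sequence. Consider the conditions
\begin{align}
&A \text{ is bounded below but not above}, \tag{A1}\\
&\mu_k(A)\leq Ck^r\quad\text{for some } C,r>0 \text{ and all } k\geq1. \tag{A2}
\end{align}

\begin{theorem}\label{main}
Let $H$ be a smooth Hamiltonian on $\R^{2n}$ satisfying {\rm(H1)} and {\rm(H2)}.
Let $A$ be a self-adjoint operator on a separable Hilbert space satisfying
{\rm(A1)} and {\rm(A2)}. Then there is an adapted chart $\phi$ such that
$\widehat H_\phi$ exists and is unitarily equivalent to $A$. The chart can be
chosen to coincide with any given adapted chart on any given compact set.
\end{theorem}

The conditions on $A$, and condition (H2), are sharp in the following sense.

\begin{theorem}\label{converse}
Let $H$ be smooth, and let $\phi$ be an adapted chart for which $\widehat H_\phi$
exists.
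\begin{enumerate}
\item $\widehat H_\phi$ satisfies {\rm(A2)}.
\item If $H$ is confining, $\widehat H_\phi$ satisfies {\rm(A1)}.
\item If {\rm(H2)} fails, $\widehat H_\phi$ does not have compact resolvent.
\end{enumerate}
Consequently, for a confining $H$ satisfying {\rm(H1)}, the operators
$\widehat H_\phi$ are, up to unitary equivalence, exactly those satisfying
{\rm(A1)} and {\rm(A2)}.
\end{theorem}

Both proofs use the oscillator $N=\Op(|z|^2)\geq1$. Let $h_1,h_2,\dots$ be the
Hermite basis of $L^2(\R^n)$, ordered so that the eigenvalues in
$Nh_j=\nu_jh_j$ are nondecreasing. Then $\nu_j$ is comparable to $j^{1/n}$, and
$\nu_{j+1}-\nu_j\leq2$. Let $\cF$ be the space of finite linear combinations of
the $h_j$. The norms $\|N^s\psi\|$ define the topology of $\cS$, and $\cF$ is
dense in $\cS$.

\begin{proof}[Proof of Theorem \ref{converse}]
Put $f=H\circ\phi$. The form $t_f$ is continuous on $\cS$, so
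$|t_f(\psi)|\leq C\|N^s\psi\|^2$ for some $s$. Testing on the span of
$h_1,\dots,h_k$ gives $\mu_k\leq C\nu_k^{2s}$, which proves 1.

If $H$ is confining, so is $f$. Then $t_f(\psi_\zeta)\to\infty$ as
$|\zeta|\to\infty$, which proves 2.

If $(H-c)_+$ is integrable, then, since $\phi$ preserves volume,
\[
t_f(\psi_\zeta)\leq c+\pi^{-n}\int(H-c)_+\,dz
\]
for all $\zeta$. The unit vectors $\psi_\zeta$ are thus bounded in the form norm,
and they tend weakly to zero as $|\zeta|\to\infty$. This is impossible if the
resolvent is compact, which proves 3. The last assertion follows from 1, 2 and
Theorem \ref{main}.
\end{proof}

\subsection{Approximate solutions}

We begin the proof of Theorem \ref{main} with two reductions. Adding the same
constant to $H$ and $A$, we may assume $A\geq1$. Next, every symplectomorphism
$\phi_0$ of $\R^{2n}$ is the endpoint of a Hamiltonian isotopy. (When
$\phi_0(0)=0$, the maps $t^{-1}\phi_0(tz)$ join it to a linear one.) Cutting off
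the generating function gives a compactly supported symplectomorphism $\phi_1$
which agrees with $\phi_0$ on a given ball. Since $H\circ\phi_1$ again satisfies
(H1) and (H2), it suffices to construct a chart which is the identity on a given
ball $B_{R_0}$.

Fix an integer $m\geq2$ with $2m>m_0$ and $m>nr$. We show in Appendix
\ref{model} that, up to unitary equivalence, $A$ acts on $L^2(\R^n)$ and
\begin{equation}
0\leq A-\Lambda\leq1,\qquad \Lambda h_j=\lambda_jh_j,\qquad
1\leq\lambda_j\leq\nu_j^m-2\nu_j+C_1,
\label{mod1}
\end{equation}
for a diagonal operator $\Lambda$ and a constant $C_1$. Moreover, there is an
infinite set $\cJ$ of indices such that
\begin{equation}
\lambda_j/\nu_j^m\to1\qquad(j\to\infty,\ j\in\cJ).
\label{mod2}
\end{equation}
In particular $\cF$ is a core for $A$, and hence for $a$.

Let $b$ be the Weyl symbol of $N^m$. It is a real polynomial with leading term
$|z|^{2m}$. Put
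\[
M=2m+2n+1,\qquad \|f\|_*=\int|f|\,\jz^{-M}dz .
\]

Our approximate solutions will have the symbol $H\circ\phi+w$. Here $w\geq0$ is
energy which has still to be supplied by later changes of chart. Precisely, a
\emph{configuration} is a quadruple $(R,\phi,w,U)$ with the following
properties.

\begin{itemize}
\item[(C1)] $R>0$, and $\phi$ is a compactly supported symplectomorphism.
\item[(C2)] The measurable function $w\geq0$ vanishes on $B_R$, and
$w\geq c\jz^{2m}$ outside some ball, for some $c>0$. The \emph{symbol}
$f=H\circ\phi+w$ satisfies $f-b\in L^1$.
\item[(C3)] $U$ is unitary, and $Uh_j=h_j$ for all but finitely many $j$. Thus
$U\cF=\cF$.
\item[(C4)] For some $\delta>0$, the \emph{gap} $D(\psi)=t_f(\psi)-a(U\psi)$
satisfies $D(\psi)\geq\delta\langle\psi,N\psi\rangle$ on $\cF$.
\end{itemize}

The \emph{size} of the configuration is the finite number
$\|H\circ\phi\|_*+\|w\|_*$. By (\ref{mod1}) and (C3), $U^*AU-\Lambda$ is bounded.
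By (C2), so is $\Op(f-b)$. Hence the gap is the form of an operator
$\cF\to L^2$, also denoted by $D$, and
\begin{equation}
D=N^m-\Lambda+\text{a bounded operator}. \label{gapop}
\end{equation}
Appendix \ref{start} provides a first configuration, with $R\geq R_0$,
$\phi=\mathrm{id}$ and $U=1$. Our aim is to make both $w$ and the gap disappear.

\subsection{Two ways of improving a configuration}

The first step implements example (\ref{two}). It closes the gap on a chosen
vector.

\begin{lemma}\label{seesaw}
Let $(R,\phi,w,U)$ be a configuration, $0\neq y\in\cF$ and $\varepsilon>0$. There
is a sequence of configurations $(R,\phi,w_j,U_j)$, with gaps $D_j$, such that
$\|w_j-w\|_*\to0$, $\|U_j-U\|\to0$ and
\begin{equation}
D_j(y)<\varepsilon,\qquad D_j(U_j^{-1}Uy)<\varepsilon . \label{close}
\end{equation}
\end{lemma}

\begin{proof}
Take $0<\eta<1$ with $\eta D(y)<\varepsilon$, and put
$x_0=\sqrt{(1-\eta)/D(y)}\;Dy\in L^2$. By the Cauchy--Schwarz inequality for the
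positive form $D$,
\[
D(\psi)-|\langle x_0,\psi\rangle|^2\geq\eta D(\psi),
\]
with equality at $\psi=y$. Approximate $x_0$ in norm by a nonzero $x\in\cF$.
Since $N\geq1$, we can arrange that, for some $\delta'>0$,
\begin{equation}
D':=D-|x\rangle\langle x|\geq\delta'N,\qquad D'(y)<\varepsilon . \label{Dprime}
\end{equation}

Let $j\in\cJ$ be large, and write $e=h_j$, $\lambda=\lambda_j$ and $u=x/\|x\|$.
Then $e$ is orthogonal to $x$ and $y$, and $Ue=e$. Define $\theta\in(0,\pi/2)$ by
$\sin\theta=\|x\|/\sqrt\lambda$. Let $V$ be the rotation
\[
Vu=u\cos\theta+e\sin\theta,\qquad Ve=-u\sin\theta+e\cos\theta,
\]
extended by the identity on the orthogonal complement of $u$ and $e$. Put
$U_j=UV$. Then (C3) holds, and $\|U_j-U\|\to0$.

Write $U^*AU=\lambda|e\rangle\langle e|+A'$. Since $U^*AU-\Lambda$ is bounded,
the vectors $A'u$ and $A'e$ are bounded uniformly in $j$. The operator $V-1$ acts
only in the span of $u$ and $e$, and its norm is $O(\theta)$. Hence
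$\|V^*A'V-A'\|=O(\theta)$. Using $V^*e=u\sin\theta+e\cos\theta$ for the remaining
term, we find
\begin{equation}
U_j^*AU_j-U^*AU=|x\rangle\langle x|-\|x\|^2|e\rangle\langle e|+J_j+o(1),
\label{rot}
\end{equation}
where $o(1)$ refers to the operator norm and
\[
J_j=\sqrt\lambda\,\cos\theta\,\big(|x\rangle\langle e|+|e\rangle\langle x|\big).
\]

The coupling $J_j$ has large norm, but its symbol is small compared with $w$ at
infinity. This symbol is the real Schwartz function
$s_j=2^{n+1}\sqrt\lambda\cos\theta\,\mathrm{Re}\langle e,\Pi_zx\rangle$. In terms
of the position and momentum operators,
$\Pi_zN\Pi_z=|2q-\hat q|^2+|2p-\hat p|^2$. Therefore
\[
\nu_j^m\,|\langle e,\Pi_zx\rangle|\leq\|N^m\Pi_zx\|=\|(\Pi_zN\Pi_z)^mx\|
\leq C_x\jz^{2m}.
\]
With (\ref{mod2}) this gives
\begin{equation}
|s_j(z)|\leq C\nu_j^{-m/2}\jz^{2m}, \label{symb}
\end{equation}
with $C$ independent of $j$ and $z$.

Choose $R_1\geq R$ such that $w\geq c\jz^{2m}$ outside $B_{R_1}$, and set
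$w_j=w+s_j1_{\{|z|>R_1\}}$. By (\ref{symb}), (C2) holds for large $j$, and
$\|w_j-w\|_*\to0$. Also $\|\Op(s_j1_{B_{R_1}})\|\to0$, so the Weyl operator of
the symbol changes by $J_j+o(1)$. Subtracting (\ref{rot}), we see that the
coupling cancels:
\begin{equation}
D_j=D'+\|x\|^2|e\rangle\langle e|+o(1). \label{newgap}
\end{equation}
By (\ref{Dprime}), $D_j\geq\frac12\delta'N$ for large $j$, which is (C4).
Moreover, $D_j(y)\to D'(y)<\varepsilon$.

For the second inequality in (\ref{close}), write $U_j^{-1}Uy=V^*y=y+y_j$, where
\[
y_j=\langle u,y\rangle\big((\cos\theta-1)u-e\sin\theta\big).
\]
The numbers $D_j(u)$ are bounded. By (\ref{gapop}), (\ref{newgap}) and
(\ref{mod2}),
\[
\sin^2\!\theta\;D_j(e)=\frac{\|x\|^2}{\lambda_j}\big(\nu_j^m-\lambda_j+O(1)\big)\to0 .
\]
The triangle inequality for the norm $D_j(\cdot)^{1/2}$ now gives
$D_j(y_j)\to0$, and then $D_j(y+y_j)\to D'(y)<\varepsilon$. Discarding finitely
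many $j$ completes the proof.
\end{proof}

The second step trades part of $w$ for a change of linear structure.

\begin{lemma}\label{trade}
Let $(R,\phi,w,U)$ be a configuration with symbol $f$, and let $k\geq1$. There
are $R''>R+1$ and a sequence of configurations $(R'',\phi_j,w',U)$, with symbols
$f_j$, such that
\[
\phi_j=\phi\ \text{ on } B_R,\qquad \phi_j(B_{R''})\supset B_k,\qquad
t_{f_j}(\psi)\to t_f(\psi)\quad(\psi\in\cF).
\]
The upper limit of their sizes is at most the size of $(R,\phi,w,U)$.
\end{lemma}

\begin{proof}
Choose $R'>R$ with $\phi^{-1}(B_k)\subset B_{R'}$, and put $R''=R'+1$. The
function $g=H\circ\phi$ equals $H$ outside a compact set, so it satisfies (H2).
Apply Lemma \ref{transport} with $w_0=w1_{B_{R''}}$, and set
$\phi_j=\phi\circ\chi_j$ and $w'=w-w_0$. Properties (C1)--(C3) are clear, and the
two assertions about $\phi_j$ follow from (\ref{keep}).

The functions $f_j-f=d_j-w_0$ are bounded in $L^1$, and their integrals against
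any element of $C_0$ tend to zero. The convergence is therefore uniform on
compact subsets of $C_0$. The set $\{\psi:\langle\psi,N\psi\rangle\leq1\}$ is
compact in $L^2$, so its Wigner functions form such a subset. Hence there are
$\varepsilon_j\to0$ with
\[
|t_{f_j}(\psi)-t_f(\psi)|\leq\varepsilon_j\langle\psi,N\psi\rangle,\qquad\psi\in\cF .
\]
This proves the convergence of the forms, and (C4) for large $j$. Finally,
(\ref{weak}) with $\sigma=\jz^{-M}$ gives $\|d_j\|_*\to\|w_0\|_*$. Thus
\[
\limsup_j\big(\|H\circ\phi_j\|_*+\|w'\|_*\big)\leq\|g\|_*+\|w_0\|_*+\|w'\|_*
=\|g\|_*+\|w\|_* . \qedhere
\]
\end{proof}

\subsection{Passing to the limit}

For a temperate $f$, a unitary $U$ and $\psi,v\in\cF$, define
\begin{equation}
\Delta_{f,U}(\psi,v)=t_f(\psi)-2\,\mathrm{Re}\langle Av,U\psi\rangle+a(v).
\end{equation}
Whenever $U\psi$ lies in the form domain of $A$,
\begin{equation}
\Delta_{f,U}(\psi,v)=\big[t_f(\psi)-a(U\psi)\big]+a(U\psi-v). \label{split}
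\end{equation}
In particular, $\Delta_{f,U}(\psi,U\psi)=D(\psi)$ in a configuration. For fixed
$\psi$ and $v$, the quantity $\Delta$ converges to its original value along the
sequences of Lemmas \ref{seesaw} and \ref{trade}. So finitely many strict upper
bounds on such quantities can be preserved when either lemma is applied.

Let $i_1,i_2,\dots$ be a sequence in which every positive integer occurs
infinitely often. Start from the configuration of Appendix \ref{start}. Stage $k$
of the construction consists of the following three steps, in which $h=h_{i_k}$.

\begin{enumerate}
\item Apply Lemma \ref{seesaw} with $y=h$ and $\varepsilon=1/k$. Let $v_k$ be the
image of $h$ under the new unitary. The first inequality in (\ref{close}) reads
\begin{equation}
\Delta(h_{i_k},v_k)<1/k . \label{rec1}
\end{equation}
\item Apply Lemma \ref{seesaw} with $y=U^{-1}h$ and $\varepsilon=1/k$, where $U$
is the current unitary. Let $\psi_k$ be the preimage of $h$ under the new
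unitary. The second inequality in (\ref{close}) reads
\begin{equation}
\Delta(\psi_k,h_{i_k})<1/k . \label{rec2}
\end{equation}
\item Apply Lemma \ref{trade} with this value of $k$.
\end{enumerate}

Once chosen, the vectors $v_k,\psi_k\in\cF$ are never changed. In each step we go
far enough along the sequence that all inequalities (\ref{rec1}), (\ref{rec2})
obtained earlier remain true, the unitary changes by at most $2^{-k}$ in norm,
and the size increases by at most $2^{-k}$.

Let $(R_k,\phi_k,w_k,U_k)$ now denote the configuration at the end of stage $k$,
and $f_k$ its symbol. The $U_k$ converge in norm to a unitary $U$. We have
$R_k\to\infty$, and $\phi_l=\phi_k$ on $B_{R_k}$ for $l\geq k$. So the $\phi_k$
converge to a smooth injective symplectic map $\phi$, which is the identity on
$B_{R_0}$. It is onto, because $\phi(B_{R_k})\supset B_k$. Hence $\phi$ is an
adapted chart.

Put $f=H\circ\phi$. Then $f=f_k$ on $B_{R_k}$. The sizes are bounded, so the
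norms $\|f_k\|_*$ are bounded and $\|f\|_*<\infty$. Thus $f$ is temperate, and for
$\psi\in\cF$
\[
|t_{f_k}(\psi)-t_f(\psi)|\leq\big(\|f_k\|_*+\|f\|_*\big)
\sup_{|z|>R_k}\jz^M|W_\psi(z)|\to0 .
\]
It follows that (\ref{rec1}) and (\ref{rec2}) hold for $\Delta_{f,U}$ and every
$k$, with $\leq$ in place of $<$.

By (C4), $a(U_k\psi)\leq t_{f_k}(\psi)$. A closed positive form is lower
semicontinuous, so $U\psi$ lies in the form domain and
\[
a(U\psi)\leq t_f(\psi),\qquad\psi\in\cF .
\]
Both terms on the right of (\ref{split}) are therefore nonnegative. Fix $i$, and
let $k\to\infty$ through the values with $i_k=i$.

From (\ref{rec1}) we get $t_f(h_i)=a(Uh_i)$. The nonnegative form
$t_f(\cdot)-a(U\cdot)$ thus vanishes on every $h_i$. By the Cauchy--Schwarz
inequality it vanishes on $\cF$:
\begin{equation}
t_f(\psi)=a(U\psi),\qquad\psi\in\cF . \label{equal}
\end{equation}
From (\ref{rec2}) we get $a(U\psi_k-h_i)\to0$. Every $h_i$ is thus in the closure
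of $U\cF$ in the form norm. Since $\cF$ is a core for $a$, so is $U\cF$.

Finally, let $\psi\in\cS$. The partial sums of its Hermite expansion converge in
$\cS$, where $t_f$ is continuous. By (\ref{equal}) their images under $U$ form a
Cauchy sequence in the form norm, so (\ref{equal}) extends to $\psi$. Hence $t_f$
on $\cS$ is the restriction to a core of the closed form of $U^*AU$. This means
that $\widehat H_\phi$ exists and
\begin{equation}
\widehat H_\phi=U^*AU .
\end{equation}
Theorem \ref{main} is proved. \qed

\subsection{Examples and remarks}

Consider the oscillator $H=\frac12(q^2+p^2)$, or any other confining Hamiltonian
satisfying (H1). A sequence $E_1\leq E_2\leq\cdots\to\infty$ is the list of
energy levels, with multiplicity, of some $\widehat H_\phi$ with compact
resolvent if and only if $E_k=O(k^r)$ for some $r$. Any finite number of the
levels may be negative, even when $H\geq0$.

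A subset of $\R$ is the spectrum of some $\widehat H_\phi$ if and only if it is
closed, bounded below and unbounded above. For sufficiency, let $A$ be diagonal,
with eigenvalues of infinite multiplicity forming a dense subset of the given
set. Every operator satisfying (A1) and having nonempty essential spectrum occurs
as well. This includes $-\Delta-1/|\xi|$ on $\R^3$, and operators with purely
singular continuous spectrum.

Theorem \ref{main} also applies to all the systems of Section \ref{lag}. In
particular, the free particle and the particle in a constant magnetic field,
which need not be confining, yield every operator satisfying (A1) and (A2).

We end with some remarks on the scope of the result.

\begin{enumerate}
\item There is no conflict with von Neumann's theorem. All our Weyl systems are
the Schr\"odinger one, composed with different charts. What varies is the
operator assigned to the fixed function $H$. This gives a precise form to the
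inequivalence proposed in \cite{EIMM}. By the last sentence of Theorem
\ref{main}, the charts producing any one admissible operator are dense among
adapted charts for smooth convergence on compact sets.

\item The linear structure is adapted to $\omega$, but one cannot also require
the dynamics to be linear in it. Suppose that $H$ is a positive definite
quadratic form and that its flow is linear in the structure $\phi$. Then
$H\circ\phi$ is a quadratic polynomial with a critical point at $0$. Hence
$\phi(0)=0$ and $H\circ\phi=H\circ d\phi(0)$. By metaplectic covariance,
$\widehat H_\phi$ is the usual quantum oscillator. We also do not require the
chart to respect the fibration of $T\R^n$ over $\R^n$.

\item The chart depends on $\hbar$, and we have no bounds on its derivatives. The
theorem is therefore compatible with semiclassical inverse spectral results such
as \cite{VN}, which use regular symbols and the spectra for all small $\hbar$.

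\item The classification concerns quantum Hamiltonians which are bounded below.
For non-confining $H$ we have not determined which bounded operators also occur.
\end{enumerate}

\appendix

\section{Exchanging two cubes}\label{cubes}

We prove the special case of Katok's lemma \cite{Kat} used in Lemma
\ref{transport}. Let $K\subset\R^{2n}$ be compact, and let $\tau$ be a
measure-preserving bijection, defined up to null sets. Call $\tau$
\emph{approximable in $K$} if, for every $\eta>0$, it coincides outside a set of
measure less than $\eta$ with a symplectomorphism supported in $K$. A product of
such maps is again approximable in $K$.

Consider first two grid cubes sharing a face. Their union is $P\times P'$, where
$P$ is a rectangle in one of the planes $(q^i,p_i)$ and $P'$ is a cube in the
other variables (absent if $n=1$). Write points as $(z_1,z')$, with the origin of
$z_1$ at the centre of $P$. The involution $\tau(z_1,z')=(-z_1,z')$ of
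$P\times P'$ exchanges the two cubes. Extend it by the identity.

Take a smooth convex curve in the interior of $P$, symmetric about the origin,
which encloses an area $I_0$ close to that of $P$. Let $I(z_1)$ be the area
enclosed by the dilate of this curve passing through $z_1$. Away from the origin
$I$ is smooth, and its Hamiltonian flow has period one. This flow commutes with
$z_1\mapsto-z_1$, so its time-$\frac12$ map is that reflection.

Choose $F\in C_c^\infty(0,I_0)$ with $F'=\frac12$ on most of the interval. Choose
a smooth $\beta$, compactly supported in the interior of $P'$, which equals one
on an open set of nearly full measure. The time-one map of the Hamiltonian
$F(I(z_1))\beta(z')$ is supported in $P\times P'$. It equals $\tau$ wherever
$F'(I)=\frac12$ and $\beta$ is locally equal to one. So $\tau$ is approximable in
$P\times P'$.

Now let $C_0,\dots,C_s$ be a chain of distinct cubes in which consecutive members
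share a face. Let $\tau_i$ be the involution just constructed for $C_{i-1}$ and
$C_i$. The conjugate $\tau_1\cdots\tau_{s-1}\tau_s\tau_{s-1}\cdots\tau_1$ of
$\tau_s$ exchanges $C_0$ with $C_s$, and is the identity elsewhere. It is
approximable in $C_0\cup\dots\cup C_s$. The maps $\tau'$ and $\tau''$ of Lemma
\ref{transport} are finite products of such exchanges.

\section{A model for the prescribed operator}\label{model}

We prove (\ref{mod1}) and (\ref{mod2}). Let $\Lambda=\lfloor A\rfloor$ be the
integer part of $A\geq1$. Then $0\leq A-\Lambda\leq1$, and $\Lambda$ has an
orthonormal basis of eigenvectors with positive integer eigenvalues. Fix an
enumeration of this basis. By (A2) and the min--max principle, at least $j$ of
its members have eigenvalue at most $Cj^r$.

Since $m>nr$ and $m\geq2$, we can choose $C_1$ so that
\[
\kappa_j:=\nu_j^m-2\nu_j+C_1\geq Cj^r\qquad\text{for all } j\geq1 .
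\]
We have $\kappa_j\to\infty$, $\kappa_{j+1}/\kappa_j\to1$ and
$\kappa_j/\nu_j^m\to1$. We will relabel the basis bijectively by the positive
integers, so that the vector with label $j$ has eigenvalue
$\lambda_j\leq\kappa_j$.

For a basis vector with eigenvalue $\lambda$, call the least $j$ with
$\kappa_j\geq\lambda$ its \emph{first label}. Since $\Lambda$ is unbounded, we
can select infinitely many basis vectors whose first labels are distinct and form
a set $\cJ$ with infinite complement. Give these vectors their first labels. For
$j\in\cJ$, $j>1$, we then have $\kappa_{j-1}<\lambda_j\leq\kappa_j$. This gives
(\ref{mod2}).

Now run through the labels $j\notin\cJ$ in increasing order. At least $j$ basis
vectors have eigenvalue at most $\kappa_j$. Those among them which are already
labelled, including the selected ones, carry labels smaller than $j$. So at least
one is unlabelled. Give the label $j$ to the earliest such vector in the fixed
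enumeration. Since $\kappa_j\to\infty$, every vector is eventually labelled. The
unitary map sending the vector with label $j$ to $h_j$ gives (\ref{mod1}).

\section{The first configuration}\label{start}

Since $2m>m_0$, there is $R\geq R_0$ with $b-H\geq\frac12\jz^{2m}$ outside $B_R$.
For $L>\max(R,1)$, let $G_L\geq0$ be the average of the projections
$|\psi_\zeta\rangle\langle\psi_\zeta|$ over the sphere $|\zeta|=L$. Its symbol
$\gamma_L$ is the average of $2^ne^{-|z-\zeta|^2}$. So $\gamma_L$ is positive and
integrable, and $\gamma_L\leq2^ne^{-(L-R)^2}$ on $B_R$.

The sphere is invariant under the rotations of each plane $(q^i,p_i)$, so $G_L$
is diagonal in the Hermite basis. If $h_j$ has multi-index $\alpha$, and
$\zeta_i\in\R^2$ is the component of $\zeta$ in the $i$-th plane, then
\[
|\langle h_j,\psi_\zeta\rangle|^2=e^{-|\zeta|^2/2}\prod_{i=1}^n
\frac{|\zeta_i|^{2\alpha_i}}{2^{\alpha_i}\alpha_i!}.
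\]
Hence $\langle h_j,G_Lh_j\rangle\geq c_je^{-L^2/2}$, with $c_j>0$ independent of
$L$.

Take $\phi=\mathrm{id}$, $U=1$ and
\[
w=\big(b-H+e^{3L^2/4}\gamma_L\big)1_{\{|z|>R\}} .
\]
Then
\[
f=H+w=b+e^{3L^2/4}\gamma_L-\big(b-H+e^{3L^2/4}\gamma_L\big)1_{B_R},
\]
and (C1)--(C3) hold. The $L^1$ norm of the last term stays bounded as
$L\to\infty$. By (\ref{mod1}), there is therefore a constant $C_2>0$, independent
of $L$, such that on $\cF$
\[
D\geq2N+e^{3L^2/4}G_L-C_2 .
\]
The right-hand side is diagonal, with entries at least
$2\nu_j+c_je^{L^2/4}-C_2$. Only finitely many $j$ have $\nu_j<C_2$. For large $L$
all of these satisfy $c_je^{L^2/4}\geq C_2$. Then $D\geq N$, which is (C4).

\end{document}
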